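\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Om}{\Omega}

\title[Hessian Exterior Dirichlet Problems]{A Short Proof of Existence and Nonexistence for Hessian Exterior Dirichlet Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bao and Jiang on exterior Dirichlet problems for \(k\)-Hessian equations with a \(k\)-admissible asymptotic matrix. One explicit barrier replaces their bridge, far-field barriers and parameter selection. A second application of the bounded-domain existence theorem replaces all boundary estimates on expanding annuli. The proof also corrects their threshold theorem at its endpoint, where the original statement is false: solutions smooth up to the boundary exist precisely when the asymptotic constant satisfies \(c>C^*\). At \(c=C^*\) there is a solution which is smooth in the interior and continuous, but never \(C^2\), up to the boundary.
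\end{abstract}

\maketitle

\noindent\textbf{Keywords.}
\(k\)-Hessian equation; exterior Dirichlet problem; sharp asymptotic constant; subsolution; boundary regularity.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 35J60; Secondary 35J25, 35B40, 35B65.

\section{Introduction}

Let \(n\ge3\) and \(2\le k\le n-1\), and let \(\Om:=\R^n\setminus\overline D\) be the exterior of a bounded domain \(D\). We seek solutions of
\begin{equation}\label{eq:problem}
\begin{cases}
\sigma_k(\lambda(D^2u))=1, & x\in\Om,\\
u=\varphi, & x\in\partial D,
\end{cases}
\end{equation}
which satisfy, as \(|x|\to\infty\),
\begin{equation}\label{eq:asymptotic}
u(x)=Q_c(x)+O(|x|^{2-n}),\qquad Q_c(x):=\frac12x^TAx+b\cdot x+c.
\end{equation}
As usual, \(\sigma_j(\lambda(M))\) is the \(j\)-th elementary symmetric function of the eigenvalues of \(M\in\Sym(n)\). Put
\[
\mathcal M_k:=\{M:\sigma_j(\lambda(M))>0,\ 1\le j\le k\},\qquad
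\mathcal A_k:=\{M\in\mathcal M_k:\sigma_k(\lambda(M))=1\}.
\]
A \(C^2\) function is \(k\)-admissible if its Hessian takes values in \(\mathcal M_k\). The matrix \(A\in\mathcal A_k\) and the vector \(b\in\R^n\) are fixed throughout, and the question is which constants \(c\) can occur.

For the Monge--Amp\`ere equation, Caffarelli--Li \cite{CL} solved the problem for large \(c\), and Li--Lu \cite{LL} proved that there is a sharp threshold in \(c\). For Hessian equations and large \(c\), viscosity solutions were constructed by Dai--Bao \cite{DB} for scalar \(A\) and by Bao--Li--Li \cite{BLL} for \(A>0\). Li--Xiao \cite{LX} obtained smooth solutions, again for \(A>0\), outside star-shaped strictly \((k-1)\)-convex domains. Bao--Jiang \cite{BJ} then treated every \(A\in\mathcal A_k\), by measuring distance in the metric of the operator linearized at \(A\), and stated a threshold theorem for smooth solutions. The same metric has since been used, for large \(c\), by Liao--Bao \cite{LB} for Hessian quotient equations with variable right-hand side and by Lei--Li \cite{LeiLi} for special Lagrangian equations.

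We reprove the three theorems of \cite{BJ} under the same hypotheses. The convexity assumptions in the first one are recalled in Section~\ref{sec:viscosity}.

\begin{theorem}[Viscosity solutions]\label{thm:viscosity}
Let \(D\) be a bounded uniformly convex \(C^{1,1}\) domain, and let \(\varphi\) be uniformly semiconvex with respect to \(\partial D\). There is \(c_*=c_*(n,k,A,b,D,\varphi)>0\) such that \eqref{eq:problem}--\eqref{eq:asymptotic} has a unique \(k\)-admissible viscosity solution in \(C^0(\overline\Om)\) whenever \(c>c_*\).
\end{theorem}

The main result is the following.

\begin{theorem}[The sharp threshold]\label{thm:main}
Let \(D\) be smooth, bounded and strictly star-shaped, let \(\partial D\) be strictly \((k-1)\)-convex, and let \(\varphi\in C^\infty(\partial D)\). There is \(C^*\in\R\), with \(|C^*|\) bounded in terms of \(n,k,A,b,D\) and \(\|\varphi\|_{C^2(\partial D)}\), such that problem \eqref{eq:problem}--\eqref{eq:asymptotic} has
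\begin{enumerate}[label=\textup{(\roman*)}]
\item a unique \(k\)-admissible solution in \(C^\infty(\overline\Om)\) if \(c>C^*\);
\item no \(k\)-admissible solution in \(C^\infty(\overline\Om)\) if \(c\le C^*\);
\item a unique \(k\)-admissible solution in \(C^\infty(\Om)\cap C^0(\overline\Om)\) if \(c=C^*\). This solution does not belong to \(C^2(\overline\Om)\).
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correction}
In \cite[Theorem 1.2]{BJ} a solution in \(C^\infty(\overline\Om)\) is claimed also for \(c=C^*\). That claim is false, and (iii) takes its place. Appendix~\ref{app:ball} confirms the failure for the unit ball by direct integration. The error is in \cite[Lemma 6.4]{BJ}, where boundary \(C^2\) estimates are asserted uniformly as \(c\downarrow C^*\) on the basis of a fixed local subsolution, which need not lie below the solutions.

The dependence of \(C^*\) on \(\|\varphi\|_{C^2}\) in \cite{BJ} has to be read as a bound, since adding a constant to \(\varphi\) adds the same constant to \(C^*\). The accompanying statement in \cite{BJ} that no \(C^2(\overline\Om)\) subsolution exists for very negative \(c\) is Proposition~\ref{prop:lower} below.
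\end{remark}

\begin{theorem}[Asymptotics]\label{thm:asymptotics}
Every solution in Theorem~\ref{thm:main} satisfies
\begin{equation}\label{eq:higher}
|D^m(u-Q_c)(x)|=O(|x|^{2-n-m})\quad\text{as }|x|\to\infty,\qquad m\ge0.
\end{equation}
For large \(c\), the solutions in Theorems~\ref{thm:viscosity} and \ref{thm:main} satisfy
\begin{equation}\label{eq:explicit}
0\le Q_c-u\le Cc^{n/2}(1+|x|)^{2-n}\quad\text{in }\Om,
\end{equation}
with \(C\) independent of \(c\).
\end{theorem}

In \cite{BJ}, estimate \eqref{eq:explicit} is obtained for \(|x|\ge c\) and with \(c^{n-1}\) in place of \(c^{n/2}\).

Two observations shorten the proof. The first concerns barriers. If \(\rho\) is the norm of the linearized metric, then
\[
Q_c-\varepsilon R^n(R+\rho)^{2-n}
\]
is a subsolution in all of \(\R^n\setminus\{0\}\), for one fixed \(\varepsilon>0\) and every \(R>0\). The correction term has the right decay, and its slope near \(D\) is of order \(R\). Hence this function can be attached directly to any inner subsolution on a fixed annulus. No bridge, moving interface or selection of coupled parameters is required.

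The second concerns the exterior limit. In \cite{LX,BJ,LB} this limit rests on boundary \(C^2\) estimates that are uniform over expanding annuli. We need none. Far from \(D\), the approximate solutions converge smoothly by interior estimates. We then solve the Dirichlet problem once more on a \emph{fixed} annulus, with the limit as outer boundary value. By comparison the new solution is the limit, which is therefore smooth up to \(\partial D\). Thus \(c\) is solvable as soon as it admits a subsolution, and the study of the threshold reduces to elementary operations on subsolutions.

Apart from classical elliptic and viscosity theory, we quote two results on bounded domains: Guan's existence theorem \cite{Guan} and the interior estimates of Chou--Wang \cite{CW}. Both are also used in \cite{BJ}. No result of \cite{BJ} or \cite{LX} is assumed, but several ideas come from those papers. The inner subsolution in Section~\ref{sec:subsolutions} is essentially that of Li--Xiao. The linearized metric, the use of subharmonicity and of the tangential trace for nonexistence, convex interpolation in \(c\), and the monotone limit at \(C^*\) are taken from Bao--Jiang.

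Section~\ref{sec:prelim} contains the barrier, the gluing lemma and the quoted results. Theorem~\ref{thm:viscosity} is proved in Section~\ref{sec:viscosity}, which is not needed for Theorem~\ref{thm:main}. Section~\ref{sec:subsolutions} produces smooth subsolutions, Section~\ref{sec:annular} turns them into solutions, and Section~\ref{sec:sharp} completes the proofs of Theorems~\ref{thm:main} and \ref{thm:asymptotics}.

\section{Preliminaries}\label{sec:prelim}

A translation changes \(b\) and shifts \(c\) by a fixed amount, so we assume \(0\in D\). Let \(\nu\) be the unit normal of \(\partial D\) pointing into \(\Om\). In the smooth case let \(\kappa\) be the vector of principal curvatures, positive for a ball. The hypotheses of Theorem~\ref{thm:main} then read
\begin{equation}\label{eq:geometry}
x\cdot\nu>0,\qquad \sigma_j(\kappa)>0\quad(1\le j\le k-1)\qquad\text{on }\partial D.
\end{equation}

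\subsection{Comparison, the linearized metric, and the barrier}

Write \(F(M):=\sigma_k(\lambda(M))\) and
\[
\K:=\{M\in\mathcal M_k:F(M)\ge1\}.
\]
By \cite{CNS}, \(\mathcal M_k\) is an open convex cone on which \(DF>0\) and \(F^{1/k}\) is concave, and \(F=0\) on \(\partial\mathcal M_k\). Hence \(\K\) is closed, convex, and stable under addition of nonnegative matrices. Its boundary is \(\mathcal A_k\), and
\begin{equation}\label{eq:support}
\tr\bigl(DF(M)(M'-M)\bigr)\ge0\qquad\text{for }M\in\mathcal A_k,\ M'\in\K.
\end{equation}
Moreover, if \(M\) ranges over a compact subset of \(\mathcal A_k\) and \(Z\) over a bounded subset of \(\Sym(n)\), there is \(\theta>0\) such that
\begin{equation}\label{eq:inward}
M+tZ\in\K\qquad\text{whenever }0\le t\le\theta\tr(DF(M)Z).
\end{equation}
Indeed, for small \(t\) we have \(M+tZ\in\mathcal M_k\) and \(F(M+tZ)\ge1+t\tr(DF(M)Z)-Ct^2\).

From now on, a \emph{subsolution} is a \(C^2\) function with Hessian in \(\K\), and a \emph{solution} is a \(C^\infty\) function with Hessian in \(\mathcal A_k\). Both sets are closed, so these inclusions persist at boundary points where the function is \(C^2\). We say that \(v\) \emph{has data} \((\varphi,c)\) if
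\[
v\in C^0(\overline\Om),\qquad v=\varphi\ \text{ on }\partial D,\qquad v-Q_c\to0\ \text{ as }|x|\to\infty.
\]

\begin{lemma}[Comparison]\label{lem:comparison}
Let \(v\) be a subsolution and \(u\) a solution in a domain \(U\), both continuous on \(\overline U\). Suppose that \(v\le u\) on \(\partial U\) and, if \(U\) is unbounded, that \(\limsup_{|x|\to\infty}(v-u)\le0\). Then either \(v<u\) in \(U\) or \(v\equiv u\).
\end{lemma}

\begin{proof}
By \eqref{eq:support}, \(\tr(DF(D^2u)D^2(v-u))\ge0\). Apply the strong maximum principle.
\end{proof}

Following \cite{BJ}, set
\[
G:=DF(A),\qquad L_Av:=\tr(GD^2v),\qquad \rho(x):=(x^TG^{-1}x)^{1/2}.
\]
In the variable \(y=G^{-1/2}x\) we have \(L_A=\Delta_y\) and \(\rho=|y|\). In particular \(\rho\) is convex and \(L_A\rho^{2-n}=0\) away from the origin. Let \(E_r:=\{\rho<r\}\), and write \(\Om_r:=E_r\setminus\overline D\) when \(\overline D\subset E_r\). Taking \(M=A\) in \eqref{eq:support} gives
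\begin{equation}\label{eq:subharmonic}
L_A(v-Q_c)\ge0\qquad\text{for every subsolution }v.
\end{equation}

\begin{lemma}[The barrier]\label{lem:barrier}
There is \(\varepsilon=\varepsilon(n,k,A)>0\) for which the functions
\[
W_{c,R}:=Q_c-\psi_R(\rho),\qquad \psi_R(t):=\varepsilon R^n(R+t)^{2-n},
\]
have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all \(c\in\R\) and \(R>0\), \(W_{c,R}\) is a smooth subsolution in \(\R^n\setminus\{0\}\).
\item Given \(r,K>0\), there is \(c_*=c_*(n,k,A,r,K)>0\) such that for each \(c>c_*\) one can choose \(R\) with
\[
W_{c,R}=Q_0-K\ \text{ on }\partial E_r,\qquad W_{c,R}\ge Q_0+K\ \text{ on }\partial E_{2r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrices \(D\rho\otimes D\rho\) and \(P:=\rho D^2\rho=G^{-1}-D\rho\otimes D\rho\) are bounded and nonnegative, with \(\tr(G\,D\rho\otimes D\rho)=1\) and \(\tr(GP)=n-1\). Put \(s:=R/(R+\rho)\in(0,1)\) and \(t:=\varepsilon(n-2)s^n\). Since \((R+\rho)/\rho=1/(1-s)\ge1+s\), differentiation gives
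\[
D^2W_{c,R}=A+t\Bigl(\frac{R+\rho}{\rho}P-(n-1)D\rho\otimes D\rho\Bigr)\ge A+tZ,
\]
where \(Z:=(1+s)P-(n-1)D\rho\otimes D\rho\). The matrix \(Z\) is bounded independently of \(x\) and \(R\), and \(\tr(GZ)=(n-1)s\). Thus \(t\le\varepsilon\tr(GZ)\), and \eqref{eq:inward} applies with \(\varepsilon:=\theta\).

(ii) As \(R\to\infty\), we have \(\psi_R(r)\sim\varepsilon R^2\) and \(\psi_R(r)-\psi_R(2r)\sim\varepsilon(n-2)rR\). Choose \(R_0\) so that this difference is at least \(2K\) for \(R\ge R_0\), and let \(c_*:=\psi_{R_0}(r)-K>0\). For \(c>c_*\), continuity provides \(R>R_0\) with \(\psi_R(r)=c+K\), and this \(R\) has both properties.
\end{proof}

The barrier also shows that the rate in \eqref{eq:asymptotic} is automatic.

\begin{lemma}[Decay]\label{lem:decay}
Let \(\Theta_c:=\max_{\partial D}\rho^{n-2}(\varphi-Q_c)\). If \(v\) is a subsolution and \(u\) a solution in \(\Om\) with data \((\varphi,c)\), then
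\[
v-Q_c\le\Theta_c\rho^{2-n},\qquad u-Q_c\ge-C(1+|c|)^{n/2}\rho^{2-n}\qquad\text{in }\overline\Om,
\]
respectively, with \(C\) independent of \(c\). In particular, \(u\) satisfies \eqref{eq:asymptotic}.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:subharmonic} and the maximum principle. For the second, take \(R=C_0(1+|c|)^{1/2}\). If \(C_0\) is large, then on \(\partial D\) we have \(\rho\le R\) and \(\psi_R(\rho)\ge2^{2-n}\varepsilon R^2\ge Q_c-\varphi\). Comparison gives \(u\ge W_{c,R}\ge Q_c-\varepsilon R^n\rho^{2-n}\).
\end{proof}

\subsection{Regularized maximum}

We use the standard smoothing of a maximum in the following form.

\begin{lemma}[Gluing]\label{lem:glue}
Let \(\overline D\subset E_r\). Let \(v_1\) be a subsolution on \(\overline{\Om}_{2r}\) and \(v_2\) a subsolution on \(\R^n\setminus E_r\), with \(v_1>v_2\) on \(\partial E_r\) and \(v_1<v_2\) on \(\partial E_{2r}\). Then there is a subsolution on \(\overline\Om\) equal to \(v_1\) on \(\overline\Om_r\) and to \(v_2\) on \(\R^n\setminus E_{2r}\). It is smooth if \(v_1\) and \(v_2\) are.
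\end{lemma}

\begin{proof}
Take \(\mu>0\) with \(|v_1-v_2|>\mu\) on \(\partial E_r\cup\partial E_{2r}\), and a smooth convex \(\chi\) with \(\chi(t)=\max\{t,0\}\) for \(|t|\ge\mu\). On \(\{r\le\rho\le2r\}\) put \(v:=v_2+\chi(v_1-v_2)\). Then \(v=v_1\) near \(\partial E_r\) and \(v=v_2\) near \(\partial E_{2r}\). Since \(0\le\chi'\le1\) and \(\chi''\ge0\),
\[
D^2v=\chi'D^2v_1+(1-\chi')D^2v_2+\chi''\,D(v_1-v_2)\otimes D(v_1-v_2)\in\K.\qedhere
\]
\end{proof}

\subsection{Two results on bounded domains}

The first is \cite[Theorem 1.1]{Guan} for the operator \(\sigma_k^{1/k}\) in \(\R^n\).

\begin{theorem}[Guan]\label{thm:guan}
Let \(U\) be a smooth bounded domain, and let \(v\in C^2(\overline U)\) be a subsolution with \(v|_{\partial U}\in C^\infty(\partial U)\). Then there is a solution \(u\in C^\infty(\overline U)\) with \(u=v\) on \(\partial U\).
\end{theorem}

The second is the interior gradient estimate \cite[Theorem 3.2]{CW} followed by the Pogorelov-type estimate \cite[Theorem 1.5]{CW}.

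\begin{theorem}[Chou--Wang]\label{thm:cw}
Let \(U\Subset U'\) be open sets, and let \(w\) be smooth and \(k\)-admissible near \(\overline U\). If \(u\) is a solution in \(U'\) with \(|u|\le K\), and \(w\le u\) on \(\partial U\), then
\[
(w-u)^4|D^2u|\le C(n,k,K,U,U',w)\qquad\text{in }\{x\in U:w(x)>u(x)\}.
\]
\end{theorem}

If in addition \(w-u\ge\delta>0\) on a ball \(B\subset U\), the concave equation \(F^{1/k}(D^2u)=1\) is therefore uniformly elliptic in \(B\). The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} then bound every derivative of \(u\) on compact subsets of \(B\), uniformly over all such \(u\). We always use Theorem~\ref{thm:cw} together with this consequence.

\section{Viscosity exterior solutions}\label{sec:viscosity}

From the hypotheses of Theorem~\ref{thm:viscosity} we use the following: \(\varphi\) is continuous, and there are \(\gamma,K_0>0\) and vectors \(\tau_\xi\) with \(|\tau_\xi|\le K_0\) such that, for all \(x,\xi\in\partial D\),
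\begin{equation}\label{eq:semiconvex}
(x-\xi)\cdot\nu(\xi)\le-\gamma|x-\xi|^2,\qquad
\varphi(x)\ge\varphi(\xi)+\tau_\xi\cdot(x-\xi)-K_0|x-\xi|^2.
\end{equation}
Definitions 3.1 and 3.3 of \cite{BJ} require these inequalities for small \(|x-\xi|\), and a negative upper bound for \((x-\xi)\cdot\nu(\xi)\) otherwise. As \(D\) and \(\varphi\) are bounded, this gives \eqref{eq:semiconvex} after a change of constants.

An upper semicontinuous function is a viscosity subsolution if its upper test functions have Hessian in \(\K\) at the contact point. A lower semicontinuous function is a viscosity supersolution if its lower test functions have Hessian outside the interior of \(\K\) there. A \(k\)-admissible viscosity solution is both. These are the usual notions for the equation \(H(D^2u)=0\), where \(H(M):=\max\{t:M-tI\in\K\}\) is continuous and nondecreasing. Adding \(\delta|x|^2\) makes a subsolution strict. Hence a viscosity subsolution and supersolution ordered on the boundary of a bounded open set are ordered inside \cite[Theorem 3.3 and Section 5.C]{CIL}. By exhaustion the same holds in \(\Om\), under the condition at infinity in Lemma~\ref{lem:comparison}.

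\begin{proof}[Proof of Theorem~\ref{thm:viscosity}]
As in \cite{CL,BLL}, we start from quadratic supports. Let
\[
v_1(x):=\sup_{\xi\in\partial D}\Bigl\{\varphi(\xi)+\Bigl(\tau_\xi+\frac{K_0+1}{\gamma}\nu(\xi)\Bigr)\cdot(x-\xi)+|x-\xi|^2\Bigr\}.
\]
This function is finite and convex, hence continuous. It is a viscosity subsolution because \(2I\in\K\), and \(v_1=\varphi\) on \(\partial D\) by \eqref{eq:semiconvex}. Fix \(r\) with \(\overline D\subset E_r\), and apply Lemma~\ref{lem:barrier}(ii) with \(K:=1+\max_{\overline\Om_{2r}}|v_1-Q_0|\). For \(c>c_*\), define \(\underline u\) as \(v_1\) on \(\overline\Om_r\), as \(W_{c,R}\) outside \(E_{2r}\), and as their maximum in between. It is a viscosity subsolution with data \((\varphi,c)\).

Let \(h\in C^\infty(\Om)\cap C^0(\overline\Om)\) solve the classical exterior problem \(L_Ah=0\), with \(h=\varphi-Q_c\) on \(\partial D\) and \(h=O(|x|^{2-n})\) at infinity. Then \(\overline u:=Q_c+h\) has data \((\varphi,c)\). It is a viscosity supersolution, because \eqref{eq:support} gives \(\tr(G(M-A))>0\) for \(M\) in the interior of \(\K\). By comparison, \(\underline u\le\overline u\).

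Let \(u\) be the supremum of all viscosity subsolutions between \(\underline u\) and \(\overline u\). By Perron's method \cite[Section 4]{CIL}, its upper semicontinuous envelope is a viscosity subsolution and its lower one a viscosity supersolution. Both lie between \(\underline u\) and \(\overline u\), so comparison shows that they coincide. Thus \(u\) is a continuous viscosity solution of \eqref{eq:problem}--\eqref{eq:asymptotic}. Comparison also gives uniqueness.
\end{proof}

\section{Smooth global subsolutions}\label{sec:subsolutions}

In Sections~\ref{sec:subsolutions}--\ref{sec:sharp} we assume the hypotheses of Theorem~\ref{thm:main}. A constant is called \emph{controlled} if it depends only on \(n,k,A,b,D\) and \(\|\varphi\|_{C^2(\partial D)}\). Let \(\beta\) be the positively \(1\)-homogeneous function equal to \(1\) on \(\partial D\). By \eqref{eq:geometry} it is smooth away from the origin, with \(D\beta\ne0\), and \(\beta\ge1\) on \(\overline\Om\).

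\begin{proposition}[Large constants]\label{prop:large}
There is a controlled \(c_*\) such that, for each \(c>c_*\), some subsolution in \(C^\infty(\overline\Om)\) has data \((\varphi,c)\).
\end{proposition}

\begin{proof}
On \(\partial D\) we have \(D\beta=|D\beta|\nu\) and
\[
N^{-1}D^2(\beta^N)=D^2\beta+(N-1)|D\beta|^2\,\nu\otimes\nu,
\]
and the tangential block of \(D^2\beta\) has eigenvalues \(|D\beta|\kappa\). Expanding in principal minors, we get
\[
\sigma_j\bigl(\lambda(N^{-1}D^2(\beta^N))\bigr)=\sigma_j(\lambda(D^2\beta))+(N-1)|D\beta|^{j+1}\sigma_{j-1}(\kappa),
\]
where \(\sigma_0=1\). By \eqref{eq:geometry} we can fix \(N\) so that this is positive for \(1\le j\le k\). By homogeneity, \(\beta^N\) is then \(k\)-admissible in \(\R^n\setminus\{0\}\).

Fix \(r\) with \(\overline D\subset E_r\). On \(\overline\Om_{2r}\) the Hessian of \(\beta^N\) stays in a compact subset of the open cone \(\mathcal M_k\). Hence, for a large controlled \(\Lambda\),
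\[
v_1(x):=\varphi\bigl(x/\beta(x)\bigr)+\Lambda\bigl(\beta(x)^N-1\bigr)
\]
is a subsolution on \(\overline\Om_{2r}\). It equals \(\varphi\) on \(\partial D\). Apply Lemma~\ref{lem:barrier}(ii) with a controlled \(K>\max_{\overline\Om_{2r}}|v_1-Q_0|\), and glue \(v_1\) to \(W_{c,R}\) by Lemma~\ref{lem:glue}.
\end{proof}

\section{Annular approximation and asymptotics}\label{sec:annular}

One interior estimate provides both compactness far from \(D\) and the decay of derivatives. It is an instance of Savin's small perturbation principle \cite{Savin}, and here it follows directly from Theorem~\ref{thm:cw}.

\begin{lemma}[Solutions close to \(Q_c\)]\label{lem:flat}
There is \(\eta=\eta(n,k,A)>0\) such that, if \(u\) is a solution in \(B_{2d}(x_0)\) and \(\omega:=\sup_{B_{2d}(x_0)}|u-Q_c|\le\eta d^2\), then
\[
|D^m(u-Q_c)(x_0)|\le C(n,k,A,m)\,\omega\,d^{-m},\qquad m\ge0.
\]
\end{lemma}

\begin{proof}
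After subtracting an affine function, translating and rescaling, we may assume \(x_0=0\), \(d=1\) and \(Q_c=\frac12x^TAx\). Choose \(\eta\) with \(A-8\eta I\in\mathcal M_k\). Then \(w:=Q_c+3\eta-4\eta|x|^2\) is \(k\)-admissible, \(w\le u\) on \(\partial B_1\), and \(w-u\ge\eta\) on \(B_{1/2}\). Theorem~\ref{thm:cw} bounds all derivatives of \(u\) in \(B_{1/4}\). There \(e:=u-Q_c\) solves
\[
\tr\Bigl(\int_0^1DF\bigl((1-t)A+tD^2u\bigr)\,dt\;D^2e\Bigr)=0.
\]
This linear equation is uniformly elliptic, and all derivatives of its coefficients are bounded. The Schauder estimates give \(|D^me(0)|\le C\omega\).
\end{proof}

Taking \(d=|x_0|/4\) and using Lemma~\ref{lem:decay}, we obtain the following.

\begin{corollary}\label{cor:higher}
Every solution with data \((\varphi,c)\) satisfies \eqref{eq:higher}. If it belongs to \(C^2(\overline\Om)\), its Hessian therefore stays in a compact subset of \(\mathcal A_k\).
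\end{corollary}

We come to the central step.

\begin{proposition}[A subsolution suffices]\label{prop:solve}
If some subsolution \(v\in C^2(\overline\Om)\cap C^\infty(\Om)\) has data \((\varphi,c)\), then some solution \(u\in C^\infty(\overline\Om)\) has data \((\varphi,c)\).
\end{proposition}

\begin{proof}
We may assume that \(v\) is not itself a solution. Put \(K:=\sup_\Om|v-Q_c|\in(0,\infty)\).

\emph{Step 1: a monotone limit.} For large \(S\), Theorem~\ref{thm:guan} gives a solution \(u_S\in C^\infty(\overline\Om_S)\) with \(u_S=v\) on \(\partial\Om_S\), and \(u_S\not\equiv v\). By Lemma~\ref{lem:comparison},
\[
Q_c-K\le v<u_S\le Q_c+K\qquad\text{in }\Om_S.
\]
If \(S'>S\), then \(u_{S'}\ge v=u_S\) on \(\partial\Om_S\), and so \(u_{S'}\ge u_S\) in \(\Om_S\). Thus \(u_S\) increases pointwise on \(\overline\Om\) to a function \(u\). By \eqref{eq:subharmonic} and the maximum principle,
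\[
u_S-Q_c\le|\Theta_c|\rho^{2-n}+\max_{\partial E_S}|v-Q_c|\qquad\text{in }\Om_S.
\]
Hence \(v<u\le Q_c+|\Theta_c|\rho^{2-n}\) in \(\Om\), and \(u-Q_c\to0\) at infinity.

\emph{Step 2: smoothness far from \(D\).} Let \(d:=(K/\eta)^{1/2}\). On each compact subset of \(V:=\{x:\operatorname{dist}(x,D)>2d\}\), Lemma~\ref{lem:flat} bounds all derivatives of \(u_S\) uniformly for large \(S\). So \(u_S\to u\) in \(C^\infty_{\rm loc}(V)\), and \(u\) is a solution in \(V\). Fix \(r\) with \(\R^n\setminus E_r\subset V\).

\emph{Step 3: smoothness up to \(\partial D\).} Since \(\rho\) is convex,
\[
v_2:=u+\Lambda(\rho-2r)
\]
is a subsolution on \(\R^n\setminus E_r\) for every \(\Lambda>0\). On \(\partial E_{2r}\) we have \(v_2=u>v\), and on \(\partial E_r\) we have \(v_2<v\) once \(\Lambda\) is large. Gluing \(v\) to \(v_2\) yields a subsolution on \(\overline\Om_{2r}\) with the smooth boundary values \(\varphi\) on \(\partial D\) and \(u\) on \(\partial E_{2r}\). By Theorem~\ref{thm:guan} there is a solution \(\tilde u\in C^\infty(\overline\Om_{2r})\) with these boundary values. Comparison and Step 2 give
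\[
\max_{\overline\Om_{2r}}|u_S-\tilde u|\le\max_{\partial E_{2r}}|u_S-u|\longrightarrow0\qquad\text{as }S\to\infty.
\]
Therefore \(u=\tilde u\) on \(\overline\Om_{2r}\). Together with Step 2, this shows that \(u\in C^\infty(\overline\Om)\) is a solution with data \((\varphi,c)\).
\end{proof}

\section{The sharp asymptotic constant}\label{sec:sharp}

We first bound \(c\) from below. The argument is that of \cite[Proposition 6.1]{BJ}, except that differentiating along a ray lets us use \(\rho^{2-n}\) instead of a capacitary potential.

\begin{proposition}[Lower bound]\label{prop:lower}
There is a controlled \(\underline c\) such that, for \(c<\underline c\), no subsolution in \(C^2(\overline\Om)\) has data \((\varphi,c)\).
\end{proposition}

\begin{proof}
Let \(v\in C^2(\overline\Om)\) be a subsolution with data \((\varphi,c)\). Below, \(C\) denotes controlled constants. Since \(k\ge2\), both \(\Delta v\) and \((\Delta v)^2-|D^2v|^2=2\sigma_2(\lambda(D^2v))\) are positive on \(\overline\Om\), so \(\Delta v>|D^2v|\). On \(\partial D\) this gives
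\begin{equation}\label{eq:trace}
0<\Delta v-D^2v(\nu,\nu)=\Delta_{\partial D}\varphi+\sigma_1(\kappa)\,\partial_\nu v.
\end{equation}
By \eqref{eq:geometry}, \(\partial_\nu v\ge-C\). The tangential gradient of \(v\) is that of \(\varphi\), and \(x\cdot\nu>0\). Hence \(x\cdot D(v-Q_0)\ge-C\) on \(\partial D\).

By Lemma~\ref{lem:decay}, \(\rho^{n-2}(v-Q_c)\) attains its maximum over \(\overline\Om\) at some \(\xi\in\partial D\). Differentiating at \(t=1\) along the ray \(\{t\xi:t\ge1\}\subset\overline\Om\), and dividing by \(\rho(\xi)^{n-2}\), we find
\[
0\ge(n-2)\bigl(\varphi(\xi)-Q_0(\xi)-c\bigr)+\xi\cdot D(v-Q_0)(\xi)\ge-(n-2)c-C.
\]
Thus \(c\ge\underline c:=-C/(n-2)\).
\end{proof}

Define
\[
\mathcal E:=\{c\in\R:\text{some subsolution in }C^2(\overline\Om)\cap C^\infty(\Om)\text{ has data }(\varphi,c)\}.
\]
By Proposition~\ref{prop:solve} and Lemma~\ref{lem:decay}, \(c\in\mathcal E\) if and only if \eqref{eq:problem}--\eqref{eq:asymptotic} has a \(k\)-admissible solution \(u_c\in C^\infty(\overline\Om)\). A barrier of Hopf type shows that such a constant can always be lowered.

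\begin{lemma}\label{lem:open}
The set \(\mathcal E\) has no least element.
\end{lemma}

\begin{proof}
Let \(c\in\mathcal E\). By Corollary~\ref{cor:higher}, \(D^2u_c\) stays in a compact subset of \(\mathcal A_k\), so \(DF(D^2u_c)\) is bounded and uniformly positive definite on \(\overline\Om\). We have
\[
D^2(\beta^{-N})=N\beta^{-N-2}Z,\qquad Z:=(N+1)D\beta\otimes D\beta-\beta D^2\beta.
\]
Both \(D\beta\ne0\) and \(\beta D^2\beta\) are homogeneous of degree zero. We can therefore fix \(N\) with \(\tr(DF(D^2u_c)Z)\ge1\) on \(\overline\Om\), and then \(Z\) is bounded. Take \(\theta\) from \eqref{eq:inward}. Since \(\beta\ge1\), the function
\[
u_c+\frac\theta N\bigl(\beta^{-N}-1\bigr)
\]
has Hessian \(D^2u_c+\theta\beta^{-N-2}Z\in\K\). It has data \((\varphi,c-\theta/N)\), so \(c-\theta/N\in\mathcal E\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness in (i) and (iii) follows from Lemma~\ref{lem:comparison}. Convex combinations of subsolutions are subsolutions, so \(\mathcal E\) is an interval. By Propositions~\ref{prop:large} and \ref{prop:lower}, \((c_*,\infty)\subset\mathcal E\subset[\underline c,\infty)\). Lemma~\ref{lem:open} now gives
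\[
\mathcal E=(C^*,\infty),\qquad \underline c\le C^*\le c_*.
\]
This proves (i), (ii) and the bound on \(C^*\).

We turn to (iii). For \(C^*<c<c'\), Lemma~\ref{lem:comparison} yields
\[
0<u_{c'}-u_c\le c'-c\qquad\text{in }\Om.
\]
So, as \(c\downarrow C^*\), the functions \(u_c\) decrease uniformly to a function \(u\) with data \((\varphi,C^*)\). Fix a ball \(B\Subset\Om\) and constants \(C^*<c_1<c_2\), and put
\[
w:=u_{c_2}-\delta(1+|x|^2).
\]
For small \(\delta>0\), \(w\) is \(k\)-admissible in \(\Om\) by Corollary~\ref{cor:higher}, and \(w\ge u_{c_1}+\delta\) on \(B\). The function \(w-u\) is negative on \(\partial D\) and tends to \(-\infty\) at infinity. Hence \(U:=\{w>u\}\) satisfies \(B\subset U\Subset\Om\). For \(C^*<c<c_1\), the solutions \(u_c\) are locally uniformly bounded, \(w=u\le u_c\) on \(\partial U\), and \(w-u_c\ge\delta\) on \(B\). By Theorem~\ref{thm:cw}, \(u_c\to u\) in \(C^\infty_{\rm loc}(B)\).

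Thus \(u\) is a solution in \(\Om\), and it satisfies \eqref{eq:asymptotic} by Lemma~\ref{lem:decay}. It is not in \(C^2(\overline\Om)\), because \(C^*\notin\mathcal E\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Corollary~\ref{cor:higher} gives \eqref{eq:higher}. For large \(c\) we have \(\varphi\le Q_c\) on \(\partial D\), so \(u\le Q_c\) by comparison. The other inequality in \eqref{eq:explicit} is the second bound in Lemma~\ref{lem:decay}. Its proof uses only comparison with \(W_{c,R}\), and so applies to viscosity solutions as well.
\end{proof}

\appendix

\section{The endpoint for the unit ball}\label{app:ball}

We check the failure described in Remark~\ref{rem:correction} without using the existence theory. The radial solutions below are known; see for instance \cite{DBW}.

Take \(D=B_1\), \(\varphi=0\), \(b=0\) and \(A=aI\), where \(a=\binom nk^{-1/k}\). By uniqueness, a solution \(u\in C^\infty(\overline\Om)\) of \eqref{eq:problem}--\eqref{eq:asymptotic} depends only on \(r=|x|\), and the equation becomes
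\[
\bigl(r^{n-k}(u')^k\bigr)'=na^kr^{n-1}.
\]
As in \eqref{eq:trace}, \((n-1)u'/r=\Delta u-u''>0\) for all \(r\ge1\). Hence
\begin{equation}\label{eq:radial}
u(r)=a\int_1^rt\,(1+st^{-n})^{1/k}\,dt
\end{equation}
for some \(s>-1\). Conversely, each \(s>-1\) gives a function in \(C^\infty(\overline\Om)\) with \(F(D^2u)=1\). It is \(k\)-admissible, because \(D^2u\to A\) at infinity and \(D^2u\) never meets \(\partial\mathcal M_k\). It satisfies \eqref{eq:asymptotic} with
\[
c=c(s):=-\frac a2+a\int_1^\infty t\bigl((1+st^{-n})^{1/k}-1\bigr)\,dt.
\]
The function \(c(s)\) is continuous, strictly increasing and unbounded on \([-1,\infty)\). The constants admitting a solution in \(C^\infty(\overline\Om)\) therefore form the open half-line \((c(-1),\infty)\). At \(C^*=c(-1)\) the solution is \eqref{eq:radial} with \(s=-1\). For it, \(u'(r)\sim a\,(n(r-1))^{1/k}\) as \(r\downarrow1\), so \(u''\) is unbounded near \(\partial D\).

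\end{document}
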